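\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{xMT}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{xPA}{Problem I}
\newtheorem*{xPB}{Problem II}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}

\begin{document}

\title{Short explicit rank-one constructions\\ for all irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For {\it every} irrational $\theta$, we write down two sequences of cutting-and-stacking parameters.
The first uses two cuts at each step and defines a probability preserving transformation with eigenvalue $e^{2\pi i\theta}$.
The second defines a transformation isomorphic to the rotation by $\theta$.
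This gives a short proof of the main result of Danilenko and Vieprik on a problem of del Junco, and removes the Diophantine hypotheses from it.
\end{abstract}

\section{Introduction}

A measure preserving transformation has {\it rank one} if it can be built by cutting and stacking with one tower at each step.
Such a construction is specified by the numbers of cuts and the positions of the spacers.
Rank one can also be defined through approximation by Rokhlin towers \cite{Fe}, but a verification of that definition need not exhibit the parameters.

Throughout the paper, $\theta\in(0,1)$ is irrational, $\lambda:=e^{2\pi i\theta}$, and $R_\theta$ is the rotation $x\mapsto x+\theta$ of $\T:=\mathbb R/\mathbb Z$, equipped with Lebesgue measure $m$.
By a theorem of del Junco \cite{dJ2}, $R_\theta$ has rank one; another proof is in \cite{Iw}.
The next two problems go back to \cite{dJ1}, and we number them as in \cite{DV}.

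\begin{xPA}
Find explicit cuts and spacers that produce a transformation isomorphic to $R_\theta$.
\end{xPA}

\begin{xPB}
Find explicit cuts and spacers that produce a probability preserving transformation with eigenvalue $\lambda$.
\end{xPB}

Problem~II was settled for almost every $\theta$ in \cite{dJ1}.
Problem~I was settled in \cite{Dr} when the partial quotients of $\theta$ satisfy $\sum_k(a_ka_{k+1})^{-1}<\infty$; see also \cite{GHM}.
The strongest earlier result known to us is due to Danilenko and Vieprik \cite[Main Result~A]{DV}.
They solve
\begin{enumerate}[label=\upshape(\alph*)]
\item Problem~II for all $\theta$;
\item Problem~I for all well approximable $\theta$, that is, those with unbounded partial quotients;
\item Problem~II with two cuts at each step, for a set of $\theta$ of full measure that contains the badly approximable and the algebraic irrationals.
\end{enumerate}
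In (b) their eigenfunction is continuous and one-to-one on the natural topological model of the construction.
We prove the following.

\begin{xMT}
Let $\theta\in(0,1)$ be any irrational number.
\begin{enumerate}[label=\upshape(\roman*)]
\item Problem~II has a solution with two cuts at each step.
\item Problem~I has a solution, and its $\lambda$-eigenfunction is continuous and one-to-one.
\end{enumerate}
\end{xMT}

Part (i) contains (a) and (c), and part (ii) contains (b).
We know of no earlier solution of Problem~I for a badly approximable $\theta$.
The second half of \cite{DV}, which concerns infinite measures, is not discussed here.

For (i), we keep doubling the tower and occasionally round its height up to a multiple of a continued fraction denominator.
This is a variation on the constructions of \cite{dJ1} and \cite{Dr}, in which the heights are the denominators themselves.
As it works for all $\theta$, the metric argument and the appeal to Liouville's inequality made in \cite{DV} are not needed.

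For (ii), we start from Rokhlin towers in the circle and read the parameters off them.
In \cite{DV} the eigenfunction sends the levels of a tower into disjoint {\it arcs}.
Achieving this takes large partial quotients, an algorithm that steers the eigenfunction by means of spacers, and an analysis of best approximations.
We allow the levels to go into disjoint {\it finite unions of arcs}.
Injectivity then follows from the definition of the parameters, and finiteness of the measure follows from one count of orbit points.

The ingredients are classical.
Our towers are those of Kakutani's proof of the Rokhlin lemma (see \cite{Ha}).
Towers with levels of small diameter are the usual route to rank one for rotations (cf.\ \cite{dJ2}, \cite{Iw}), and the passage from approximating towers to nested ones goes back to \cite{Ba}.
Our contribution is a choice of towers for which this passage reduces to the arithmetic rule (\ref{rule}).

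In \S2 we fix notation and record what is needed about continued fractions.
The eigenfunction is introduced in \S3.
The two parts of the Main Theorem are proved in \S4 as Theorems~\ref{two} and~\ref{iso}.

\section{Preliminaries}

\subsubsection*{Continued fractions}

For $x\in\T$, let $\|x\|$ be the distance from $x$ to $0$.
Let $1=q_1<q_2<\cdots$ be the distinct denominators of the convergents of $\theta$.
We call them simply {\it denominators}.
The only Diophantine input is the following standard fact \cite{Kh}.

\begin{fact}\label{cf}
For each $k\ge1$, we have $q_{k+2}\ge2q_k$, and there is an integer $p_k$ coprime to $q_k$ such that $|q_k\theta-p_k|<1/q_{k+1}$.
\end{fact}

The next lemma is the familiar observation behind the Denjoy--Koksma inequality.

\begin{lemma}\label{count}
If $q$ is a denominator, then every arc of length $\ell$ contains at least $q\ell-3$ of the points $j\theta$, $0\le j<q$.
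\end{lemma}

\begin{proof}
Let $q=q_k$ and assume, as we may, that $q\ell>3$.
For $0\le j<q$, the point $j\theta$ is at distance less than $1/q$ from $jp_k/q$, and the latter points run over all multiples of $1/q$ in $\T$.
At least $q\ell-3$ of these multiples remain in the arc after it is shortened by $1/q$ at each end.
\end{proof}

\subsubsection*{$(C,F)$-systems}

We describe cutting and stacking in the $(C,F)$-notation of \cite{dJ3} and \cite{Da}.
The parameters are positive integers $h_n$ and sets of integers $C_n$, $n\ge1$, with $r_n:=\#C_n\ge2$ and
\begin{equation}\label{adm}
C_n\subset\{0,\dots,h_{n+1}-h_n\},\qquad
|c-c'|\ge h_n\ \text{ for distinct }c,c'\in C_n.
\end{equation}
The $n$-th tower has height $h_n$.
It is cut into $r_n$ copies, whose bottoms are placed at the levels $c\in C_n$ of the next tower.
All levels of the next tower not occupied by these copies are spacers.

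Formally, let $F_n:=\{0,\dots,h_n-1\}$ and $X_n:=F_n\times C_n\times C_{n+1}\times\cdots$, with the product topology.
We identify $X_n$ with a compact open subset of $X_{n+1}$ by
\begin{equation}\label{emb}
(f,c_n,c_{n+1},\dots)=(f+c_n,c_{n+1},\dots),
\end{equation}
and let $X$ be the inductive limit of the spaces $X_n$.
The {\it level} $[f]_n$ consists of the points of $X_n$ with first coordinate $f$.
Any two distinct points of $X$ lie on different levels of some tower.
The measure $\mu$ on $X$ is determined by $\mu([f]_n)=(r_1\cdots r_{n-1})^{-1}$, so that
\begin{equation}\label{mass}
\mu(X)=\lim_{n\to\infty}\frac{h_n}{r_1\cdots r_{n-1}}
=h_1\prod_{n\ge1}\frac{h_{n+1}}{r_nh_n}.
\end{equation}
The formula $T(f,c_n,\dots):=(f+1,c_n,\dots)$, valid when $f+1\in F_n$, defines almost everywhere a $\mu$-preserving transformation of rank one.
If $\mu(X)<\infty$, we regard $T$ as preserving the probability $\mu/\mu(X)$.

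\begin{remark}
As in \cite{DV}, spacers are allowed under the first copy.
To avoid them, delete the lowest $\sum_{k<n}\min C_k$ levels of the $n$-th tower for each $n$, which replaces $C_n$ by $C_n-\min C_n$.
Only points with $c_k=\min C_k$ for all large $k$ can be lost, and these form a null set.
To begin with a tower of height one, add a first step with $h_1$ cuts and no spacers.
\end{remark}

\section{Eigenfunctions of $(C,F)$-systems}

Both constructions use the same eigenfunction.
It appears in various forms in \cite{dJ1}, \cite{Dr} and \cite[\S3]{DV}, and we include the short verification.

\begin{lemma}\label{eigen}
Suppose that $\mu(X)<\infty$ and $\sum_n\max_{c\in C_n}\|c\theta\|<\infty$.
Then
$$
\varphi(f,c_n,c_{n+1},\dots):=f\theta+\sum_{k\ge n}c_k\theta
$$
defines a continuous map $\varphi:X\to\T$ with $\varphi\circ T=\varphi+\theta$.
Thus $e^{2\pi i\varphi}$ is a $\lambda$-eigenfunction of $T$.
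If $\varphi$ is one-to-one, then it is an isomorphism of $T$ with $R_\theta$.
\end{lemma}

\begin{proof}
The series converges uniformly on each $X_n$, and the formula respects (\ref{emb}).
Adding $1$ to $f$ adds $\theta$ to $\varphi$.
Hence the image of $\mu/\mu(X)$ under $\varphi$ is an $R_\theta$-invariant probability, and $m$ is the only such measure.
Finally, a one-to-one continuous map on the $\sigma$-compact space $X$ is a Borel isomorphism onto its image.
\end{proof}

\section{The two constructions}

\subsubsection*{Solution of Problem II with two cuts}

For $n\ge1$, let $k(n)$ be the largest $k$ with $k^2q_k\le2^n$.
This sequence is non-decreasing and $k(1)=1$.
Put
\begin{equation}\label{double}
h_1:=1,\qquad
h_{n+1}:=q_{k(n+1)}\left\lceil\frac{2h_n}{q_{k(n+1)}}\right\rceil,\qquad
C_n:=\{0,h_n\}.
\end{equation}
Condition (\ref{adm}) holds because $h_{n+1}\ge2h_n$.

\begin{theorem}\label{two}
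The system defined by {\rm(\ref{double})} has finite measure and a continuous $\lambda$-eigenfunction.
\end{theorem}

\begin{proof}
Note that $q_{k(n)}$ divides $h_n$.
So $h_{n+1}=2h_n$ if $k(n+1)=k(n)$.
If instead $k:=k(n+1)>k(n)$, then
$$
\frac{h_{n+1}}{2^{n+1}}-\frac{h_n}{2^n}<\frac{q_k}{2^{n+1}}\le\frac1{k^2}.
$$
Each $k\ge2$ arises in this way at most once.
Hence $h_n/2^n<\frac12+\sum_{k\ge2}k^{-2}<2$ for all $n$, and $\mu(X)<\infty$ by (\ref{mass}).

Now fix $k$.
Every $n$ with $k(n)=k$ satisfies
$$
\|h_n\theta\|\le\frac{h_n}{q_k}\,\|q_k\theta\|<\frac{2^{n+1}}{q_kq_{k+1}}
\qquad\text{and}\qquad 2^n<(k+1)^2q_{k+1}.
$$
Summing the geometric progression over these $n$, and then summing over $k$, we get
$$
\sum_n\|h_n\theta\|\le\sum_k\frac{4(k+1)^2}{q_k}.
$$
This is finite because $q_{k+2}\ge2q_k$, so Lemma~\ref{eigen} applies.
\end{proof}

\subsubsection*{Solution of Problem I}

We now choose new parameters.
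Put $Q_0:=10$.
For $n\ge1$, let $Q_n$ be the least denominator for which there is a denominator $h$ with $Q_{n-1}^3\le h\le10^{-n}Q_n$, and let $h_n$ be the largest such $h$.
The denominator following $h_n$ exceeds $10^{-n}Q_n$.
By Fact~\ref{cf}, therefore,
\begin{equation}\label{scales}
h_n\ge Q_{n-1}^3,\qquad
\frac{h_n}{Q_n}\le10^{-n},\qquad
\|h_n\theta\|<\frac{10^n}{Q_n}.
\end{equation}
In particular, $Q_n\ge10^{n+3}$ for $n\ge1$.

Let $C_n$ be the set of $c\in\{0,\dots,h_{n+1}-h_n\}$ such that, for some multiple $s$ of $h_n$ with $0<s<Q_n$,
\begin{equation}\label{rule}
\begin{aligned}
\|(c+s)\theta\|&\le 2Q_n^{-1}-Q_n^{-2},\\
\|(c+j)\theta\|&> 2Q_n^{-1}+Q_n^{-2}\quad\text{for }0\le j<s.
\end{aligned}
\end{equation}
Thus $C_n$ is found by finitely many comparisons of numbers $\|j\theta\|$ with rationals.

\begin{theorem}\label{iso}
These parameters define a $(C,F)$-system of finite measure.
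The map $\varphi$ of Lemma~{\rm\ref{eigen}} is defined, continuous and one-to-one on $X$, and $T$ is isomorphic to $R_\theta$.
\end{theorem}

To explain the rule (\ref{rule}), introduce the closed arcs
$$
J_n:=\{x\in\T:\|x\|\le2Q_n^{-1}\},\qquad U_n:=\{x\in\T:\|x\|\le Q_n^{-2}\},
$$
and set
$$
t_n(x):=\min\{j\ge0:x+j\theta\in J_n\},\qquad
B_n:=t_n^{-1}(\{h_n,2h_n,3h_n,\dots\}).
$$
Lemma~\ref{count}, applied to the arc $J_n-x$, shows that $t_n(x)<Q_n$ for all $x$.
The rule (\ref{rule}) says exactly that $t_n=s$ everywhere on the arc $c\theta+U_n$.
Consequently,
\begin{equation}\label{nest}
c\theta+U_n\subset B_n\qquad\text{for all }c\in C_n.
\end{equation}
The set $B_n$ is the base of a Rokhlin tower that almost fills the circle, and it lies close to $0$.

\begin{lemma}\label{tower}
For each $n\ge1$,
\begin{enumerate}[label=\upshape(\roman*)]
\item the sets $B_n+f\theta$, $0\le f<h_n$, are pairwise disjoint;
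\item $h_n\,m(B_n)\ge1-4h_n/Q_n$;
\item $B_{n+1}\subset U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\in B_n$ and $0\le f<h_n$, then $t_n(x+f\theta)=t_n(x)-f$.
So $t_n\equiv-f\pmod{h_n}$ on $B_n+f\theta$.

(ii) Since $\{t_n=s+1\}+\theta\subset\{t_n=s\}$, the measure of $\{t_n=s\}$ is non-increasing in $s$.
Hence
$$
h_n\,m(B_n)\ge m\{t_n\ge h_n\}\ge1-h_n\,m(J_n)=1-4h_n/Q_n.
$$

(iii) If $x\in B_{n+1}$, then $x+ih_{n+1}\theta\in J_{n+1}$ for some positive integer $i<Q_{n+1}/h_{n+1}$.
By (\ref{scales}),
$$
\|x\|\le\frac2{Q_{n+1}}+i\,\|h_{n+1}\theta\|
\le\frac{2+10^{n+1}}{h_{n+1}}\le\frac{Q_n}{Q_n^3}=Q_n^{-2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
If $c<c'$ belong to $C_n$, then $c'\theta$ lies in both $B_n$ and $B_n+(c'-c)\theta$ by (\ref{nest}).
So $c'-c\ge h_n$ by Lemma~\ref{tower}(i), and (\ref{adm}) holds.

Next we bound $r_n$ from below.
The endpoints of the arcs $J_n-j\theta$, $0\le j<Q_n$, cut the circle into at most $2Q_n$ open arcs, and $t_n$ is constant on each of them.
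Take those contained in $B_n$, shorten each by $Q_n^{-2}$ at both ends, and discard any that disappear.
The shortened arcs have total length at least $m(B_n)-4/Q_n$, and (\ref{rule}) holds whenever $c\theta$ lies in one of them.
Apply Lemma~\ref{count} with $q=h_{n+1}$ to each shortened arc, and omit the values $c>h_{n+1}-h_n$.
Since $6Q_n+h_n\le Q_n^2\le h_{n+1}/Q_n$, we obtain
$$
r_n\ge h_{n+1}\Big(m(B_n)-\frac4{Q_n}\Big)-6Q_n-h_n
\ge h_{n+1}\Big(m(B_n)-\frac5{Q_n}\Big).
$$
Lemma~\ref{tower}(ii) now gives
$$
\frac{r_nh_n}{h_{n+1}}\ge1-\frac{9h_n}{Q_n}\ge1-\frac9{10^n}.
$$
Thus $r_n\ge h_{n+1}/(10h_n)\ge2$, so the system is defined, and $\mu(X)<\infty$ by (\ref{mass}).

By (\ref{nest}) and Lemma~\ref{tower}(iii),
\begin{equation}\label{chain}
c\theta+U_k\subset U_{k-1}\qquad\text{for all $k\ge2$ and $c\in C_k$}.
\end{equation}
In particular $\|c\theta\|\le Q_{k-1}^{-2}$ for $c\in C_k$, so Lemma~\ref{eigen} applies.
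Take a point $x=(f,c_n,c_{n+1},\dots)\in X_n$.
Iterating (\ref{chain}), we see that every partial sum of $\sum_{k>n}c_k\theta$ lies in $U_n$.
As $U_n$ is closed, the full sum lies there too, and (\ref{nest}) yields
$$
\varphi(x)\in f\theta+c_n\theta+U_n\subset B_n+f\theta.
$$
By Lemma~\ref{tower}(i), different levels of the $n$-th tower therefore have disjoint images under $\varphi$.
Since the levels of the towers separate the points of $X$, the map $\varphi$ is one-to-one.
By Lemma~\ref{eigen}, it is an isomorphism of $T$ with $R_\theta$.
\end{proof}

\end{document}
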